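# The Rate of Convergence of Ext to Multigraded Local Cohomology

Claude

*Autonomous unpublished manuscript*

Let $S=k[x_1,\dots,x_n]$ be graded by an abelian group $\mathbf D$ through a surjection $\phi:\mathbf Z^n\to\mathbf D$. Let $B$ be a homogeneous ideal and $P$ a finitely generated graded module. Local cohomology, and with it sheaf cohomology on toric varieties, can be computed from the maps
$$\operatorname{Ext}^i_S(S/B_\ell,P)_\delta\longrightarrow H^i_B(P)_\delta ,\qquad \delta\in\mathbf D .\tag{$*$}$$
Here $B_\ell$ is either the power $B^\ell$ or, when $B=(m_1,\dots,m_r)$ is monomial, the ideal $B^{[\ell]}=(m_1^\ell,\dots,m_r^\ell)$. This note determines how large $\ell$ must be, up to a bounded error.

Eisenbud, Mustață and Stillman [2000], cited below as [EMS], treat $B^{[\ell]}$ for square-free $B$, assuming that the spaces $H^i_B(S)_\delta$ are finite dimensional. They find the least $\ell$ for $P=S$ (Proposition 3.1) and bound it linearly in $\delta$ (Corollary 3.3). A free resolution then gives a sufficient $\ell$ for any $P$ (Proposition 4.1), which they point out need not be optimal. Their method is presented in Cox, Little and Schenck [2011, §9.5] and has recently been used by Groh and Zach [2026]. The same passage from $S$ to $P$ gives vanishing bounds in Maclagan and Smith [2004] and Botbol and Chardin [2017].

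A bound obtained in this way grows at the rate belonging to $S$, whatever $P$ may be. We find the true rate for every module, and we remove both the finiteness hypothesis and the monomial hypothesis.

Write $E_\ell(P)$ for the set of $\delta$ such that $(*)$ fails to be bijective for some $i$. Fix a norm on $\mathbf D_{\mathbf R}=\mathbf D\otimes\mathbf R$, and compare degrees with subsets of $\mathbf D_{\mathbf R}$ through their images. For a point $y$ put $\sigma(y)=\{i\mid y_i\ne0\}$, and let
$$\operatorname{Str}(P)=\{\sigma(y)\mid y\in\bar k^n \text{ a zero of }\operatorname{Ann}P\}.$$
This finite set records which coordinate strata meet the support of $P$.

**Theorem 0.1.** *Let $B$ be a monomial ideal and $B_\ell=B^{[\ell]}$. There is an explicit finite union $\Pi(P)\subset\mathbf D_{\mathbf R}$ of closed rational polyhedra, depending on $P$ only through $\operatorname{Str}(P)$, with the following properties.*

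*(a) Let $f_1,\dots,f_s$ be homogeneous generators of $\operatorname{Ann}P$, and let $\beta$ be the set of degrees of the generators in a finite graded free resolution of $P$. For all $\ell\ge1$,*
$$E_\ell(P)\subset \ell\,\Pi(P)+\beta+\sum_j[0,1]\deg f_j .$$

*(b) There is a constant $c$ such that, for all $\ell\geq 1$, every point of $\ell\,\Pi(P)$ is within distance $c$ of $E_\ell(P)$.*

**Theorem 0.2.** *Let $B$ be any homogeneous ideal and $B_\ell=B^\ell$. There is an explicit finite union $\Pi(P)$ of closed rational polyhedra, depending on $P$ only through its support, such that*
$$\{(\delta,\ell)\mid \ell\ge1,\ \delta\in E_\ell(P)\}\quad\text{and}\quad\{(t\theta,t)\mid t\ge1,\ \theta\in\Pi(P)\}$$
*are at finite Hausdorff distance.*

Let $\ell_P(\delta)$ be the least $\ell_0\ge1$ such that $(*)$ is bijective for all $i$ and all $\ell\ge\ell_0$, or $\infty$ if there is none. The theorems give the exact condition for stabilization and the best constant in the linear bound.

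**Corollary 0.3.** *In either setting, $\ell_P(\delta)$ is finite for every $\delta$ if and only if $0\notin\Pi(P)$. In that case*
$$\max_{|\delta|\le N}\ell_P(\delta)=\frac{N}{\operatorname{dist}(0,\Pi(P))}+O(1).$$

On the Hirzebruch surface $\mathbf F_e$, for example, the method of [EMS] gives the constant $e+1$ for every nonzero module. The true constant is at most $1$ unless the support of $P$ contains one particular coordinate axis.

Our statements allow a bounded error and treat all $i$ together. Both features are needed. Twisting $P$ translates $E_\ell(P)$ without changing its support, and for a single $i$ the polyhedral description is false.

Section 1 contains the main tool: exactness of a complex in a given degree can be verified on normalized orbit closures of the grading torus. Section 2 makes this test combinatorial. Section 3 shows that only orbits in the support of $P$ matter, and that each of them contributes. The results above are proved in Section 4. Section 5 gives an algorithm and examples, and Section 6 gives the counterexample for a single $i$.

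Extending $k$, or dividing $\mathbf D$ by its torsion, does not change the image of $E_\ell(P)$ in $\mathbf D_{\mathbf R}$. So from now on $k$ is algebraically closed and $\mathbf D$ is a lattice. We put $M=\ker\phi$ and $d_i=\deg x_i$. Schreyer's construction provides finite graded free resolutions for any grading. For a complex $G$ of graded modules, $\operatorname{Deg}G$ denotes the set of $\delta$ such that $G_\delta$ is not exact.

## 1 The degrees of the cohomology of a complex

For $\sigma\subset\{1,\dots,n\}$, let $\omega_\sigma$ be the cone and $V_\sigma$ the vector space spanned by the $d_i$ with $i\in\sigma$. Put $x_\sigma=\prod_{i\in\sigma}x_i$ and $e_\sigma=\sum_{i\in\sigma}e_i\in\mathbf Z^n$. The cones $\omega_{\sigma(y)}$ are the orbit cones of Berchtold and Hausen [2006].

For a field $K\supset k$ and a point $y\in K^n$, let
$$A_y=\bigoplus_{u\in\omega_{\sigma(y)}}K\chi^u$$
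be the monoid algebra of the real cone $\omega_{\sigma(y)}$. It is graded by $\mathbf D_{\mathbf R}$, and it is an $S$-algebra through $x_i\mapsto y_i\chi^{d_i}$. A homogeneous polynomial $f$ maps to $f(y)\chi^{\deg f}$. Note that
$$\dim_K A_y[x_F^{-1}]_\alpha=\begin{cases}1&\text{if }F\subset\sigma(y)\text{ and }\alpha\in\omega_{\sigma(y)}+V_F,\\0&\text{otherwise.}\end{cases}\tag{1}$$

**Lemma 1.1.** *Let $V$ be a complex of vector spaces with a finite basis whose members are labelled by elements of a finite poset. Suppose that, for each $\Phi$ in the poset, the vectors with label $\not\le\Phi$ span a subcomplex with exact quotient. Then the vectors with labels in any upward closed set span an exact subcomplex. In particular $V$ is exact.*

*Proof.* The hypothesis forces the differential of a vector labelled $\Psi$ to involve only labels $\ge\Psi$. So the vectors labelled $\Psi$ form a subquotient complex $V^\Psi$, and each complex in the statement is filtered by some of the $V^\Psi$. The quotient belonging to $\Phi$ is filtered by those with $\Psi\le\Phi$. By induction on $\Phi$, every $V^\Phi$ is exact. ∎

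**Theorem 1.2.** *Let $\mathcal C$ be a bounded complex of graded modules whose terms are finite direct sums of modules $S[x_F^{-1}](\alpha)$. If $(\mathcal C\otimes_SA_y)_\delta$ is exact for all $K\supset k$ and all $y\in K^n$, then $\mathcal C_\delta$ is exact.*

The proof spreads $\mathcal C$ over a toric variety dominating the quotient of Kapranov, Sturmfels and Zelevinsky [1991], using a sheaf of algebras of the kind introduced by Altmann and Hausen [2006]. We need Demazure vanishing: a globally generated line bundle on a toric variety whose fan has convex support has no higher cohomology. See Fulton [1993, §3.5], where the proof works over any field.

*Proof.* After twisting we may take $\delta=0$. The degree zero part of a summand $S[x_F^{-1}](\alpha)$ has a basis indexed by the lattice points of
$$Q=\{q\in\mathbf R^n\mid \phi(q)=\alpha,\ q_i\ge0\text{ for }i\notin F\}.$$

*Step 1: reduction to lattice polyhedra.* Let $\mathcal C'$ be the base change of $\mathcal C$ along $x_i\mapsto x_i^N$. Then $\mathcal C_0$ is a direct summand of $\mathcal C'_0$, and $(\mathcal C'\otimes A_y)_0\cong(\mathcal C\otimes A_{y^N})_0$. Passing to $\mathcal C'$ replaces each $Q$ by $NQ$. So we may assume that every nonempty face of every $Q$ contains a lattice point.

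*Step 2: a complex of sheaves.* Each nonempty $Q$ has an inner normal fan in $M_{\mathbf R}^*$. Its support $\nu_Q$ is the convex cone dual to the recession cone of $Q$. Choose finitely many rational hyperplanes in $M_{\mathbf R}^*$, with intersection zero, such that every normal cone of every $Q$ is an intersection of half-spaces bounded by them. They define a complete fan, with toric variety $X$.

For a cone $\gamma$ of this fan put $\Lambda_\gamma=\mathbf R^n_{\ge0}+\gamma^\vee$, where $\gamma^\vee\subset M_{\mathbf R}$. The rings $k[\Lambda_\gamma\cap\mathbf Z^n]$ on the charts $U_\gamma$ glue to a quasicoherent sheaf $\mathcal A$ of graded $S$-algebras. Set $\mathcal E=(\mathcal C\otimes_S\mathcal A)_0$.

Over $U_\gamma$, the summand of $\mathcal E$ belonging to $Q$ has a basis indexed by the lattice points of
$$(\Lambda_\gamma+\mathbf R^F)\cap\phi^{-1}(\alpha)=Q+\gamma^\vee .$$
Suppose $Q\neq\emptyset$. Then $\gamma'=\gamma\cap\nu_Q$ is a face of $\gamma$ lying in one normal cone of $Q$. Hence some lattice point $q\in Q$ minimizes all the forms in $\gamma'$. Since $\nu_Q^\vee+\gamma^\vee=\gamma'^\vee$, we get
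$$Q+\gamma^\vee=q+\gamma'^\vee .\tag{2}$$

Thus the summand is $j_*\mathcal L$, where $j$ is the inclusion of the open toric subvariety whose fan has support $\nu_Q$, and $\mathcal L$ is a globally generated line bundle. The map $j$ is affine, because $j^{-1}U_\gamma=U_{\gamma'}$. So the summand is flat, and by Demazure vanishing it has no higher cohomology. Completeness of the fan gives $\bigcap_\gamma(Q+\gamma^\vee)=Q$, whence $\Gamma(X,\mathcal E)=\mathcal C_0$. It therefore suffices to prove that $\mathcal E$ is exact.

A complex $E$ of flat modules over a Noetherian ring $R$ is exact if all its fibres are. Indeed, suppose $\mathfrak p$ is maximal among the ideals for which $E/\mathfrak pE$ is not exact. A prime filtration of $R/\mathfrak p$ shows that $\mathfrak p$ is prime. The nonzero elements of $R/\mathfrak p$ act bijectively on the cohomology of $E/\mathfrak pE$, so this is also the cohomology of the fibre at $\mathfrak p$.

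*Step 3: the fibres.* Let $\zeta$ be any scheme point of $X$, lying in the orbit of $\gamma$, and let $K$ be an algebraic closure of its residue field. The point is given by a homomorphism $\gamma^\perp\cap M\to K^*$, which we extend to $\xi:\mathbf Z^n\to K^*$. By (2), the fibre $V=\mathcal E\otimes K$ has one basis vector $x^q$ for each summand with $Q\ne\emptyset$ and $\gamma'=\gamma$.

We apply Lemma 1.1 to the poset of faces $\Phi$ of $\Lambda_\gamma$ satisfying $\Phi\cap\gamma^\vee=\gamma^\perp$. Given a basis vector $x^q$, put $p=q+te_F$, with $t$ so large that $p_i>0$ for $i\in F$. Label the vector by the face $\Psi$ containing $p$ in its relative interior. This face belongs to the poset. For if $m\in\Psi\cap\gamma^\vee$, then $p-\epsilon m\in\Lambda_\gamma$ for small $\epsilon>0$. So $q-\epsilon m\in Q+\gamma^\vee=q+\gamma^\vee$, and $m\in\gamma^\perp$.

Fix $\Phi$ in the poset. Define $y\in K^n$ by $y_i=\xi(e_i)$ if $e_i\in\Phi$, and $y_i=0$ otherwise. Then $\phi(\Phi)=\omega_{\sigma(y)}$. Sending $x^v$ to $\xi(v)\chi^{\phi(v)}$ for $v\in\Phi$, and to zero otherwise, defines a map of graded $S$-algebras $\mathcal A(U_\gamma)\to A_y$. On $\mathcal O(U_\gamma)$ it is evaluation at $\zeta$, so it induces a map of complexes
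$$V\longrightarrow(\mathcal C\otimes A_y)_0 .\tag{3}$$
A basis vector with label $\Psi\subset\Phi$ has nonzero image, because then $F$ and the support of $q$ lie in $\sigma(y)$.

Conversely, suppose a summand contributes to the target of (3). By (1), $F\subset\sigma(y)$ and $Q$ contains a point $q'$ supported in $\sigma(y)$. Let $w$ be a linear form that is nonnegative on $\Lambda_\gamma$ and cuts out $\Phi$. It vanishes on $\mathbf R^F$, so it is nonnegative on the set (2), and $w(q')=0$. It follows that $w(q)=0$ and that $w$ vanishes on $\gamma'^\perp$. Thus
$$\gamma'^\perp\cap\gamma^\vee\subset\Phi\cap\gamma^\vee=\gamma^\perp,$$
which forces $\gamma'=\gamma$. Also $w(p)=0$. So the summand gives a basis vector whose label is contained in $\Phi$.

Hence (3) is the quotient by the vectors with label $\not\subset\Phi$. Its target is exact by hypothesis, and Lemma 1.1 shows that $V$ is exact. ∎

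## 2 The case of monomial complexes

A *monomial complex* is a bounded complex $\mathcal C$ whose terms are finite direct sums of submodules $x^{-a}S[x_F^{-1}]$ of the Laurent polynomial ring, and whose differentials are matrices of scalar multiples of inclusions. For $\ell\ge1$, replacing every $a$ by $\ell a$ gives a monomial complex $\mathcal C^{[\ell]}$.

Let $\sigma=\sigma(y)$ and $\theta\in\mathbf D_{\mathbf R}$. By (1), $(\mathcal C\otimes A_y)_\theta$ has one basis vector
$$x^{-a}\otimes\Big(\prod_{i\in\sigma}y_i^{a_i}\Big)\chi^{\theta+\phi(a)}$$
for each summand $(a,F)$ such that
$$F\subset\sigma\quad\text{and}\quad\theta+\phi(a)\in\omega_\sigma+V_F .\tag{4}$$
The matrix entry from $(a,F)$ to $(a',F')$ is the scalar occurring in $\mathcal C$ if $a$ and $a'$ agree outside $\sigma$, and is zero otherwise. So this complex is obtained by extension of scalars from a finite complex $\mathcal C(\sigma,\theta)$ over $k$, which depends on $y$ only through $\sigma$.

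Let $Y$ be the zero set of a homogeneous ideal, and put $\operatorname{Str}(Y)=\{\sigma(y)\mid y\in Y\}$. By the Nullstellensatz, points over extension fields give no further sets. Define
$$\Pi(\mathcal C,Y)=\{\theta\mid \mathcal C(\sigma,\theta)\text{ is not exact for some }\sigma\in\operatorname{Str}(Y)\}.$$

For a face $\Phi$ of $\omega_{\sigma(y)}$, let $y_\Phi$ be obtained from $y$ by setting $y_i=0$ whenever $d_i\notin\Phi$. Then $A_{y_\Phi}=A_y/(\chi^u\mid u\notin\Phi)$, and for homogeneous $f$,
$$f(y_\Phi)=\begin{cases}f(y)&\text{if }\deg f\in\Phi,\\0&\text{otherwise.}\end{cases}\tag{5}$$
In particular $y\in Y$ implies $y_\Phi\in Y$.

**Proposition 2.1.** *The set $\Pi(\mathcal C,Y)$ is a finite union of closed rational polyhedra, and $\Pi(\mathcal C^{[\ell]},Y)=\ell\,\Pi(\mathcal C,Y)$.*

*Proof.* The description above gives $\mathcal C^{[\ell]}(\sigma,\ell\theta)=\mathcal C(\sigma,\theta)$, and hence the equality. The conditions (4) partition $\mathbf D_{\mathbf R}$ into finitely many relatively open rational polyhedra, which we call cells, on which all the $\mathcal C(\sigma,\theta)$ are constant. So $\Pi(\mathcal C,Y)$ is a union of cells. To prove it closed, it suffices to take $\theta$ outside it and any vector $\eta$, and to show that $\theta+\epsilon\eta$ is outside it for small $\epsilon>0$.

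Let $y\in Y$ and $\sigma=\sigma(y)$. Label the basis vector $(a,F)$ of $\mathcal C(\sigma,\theta)$ by the smallest face $\Psi$ of $\omega_\sigma$ containing $\theta+\phi(a+te_F)$ for all large $t$. The quotient by the vectors with label $\not\subset\Phi$ is $\mathcal C(\sigma(y_\Phi),\theta)$, which is exact.

The tangent cone of $\omega_\sigma+V_F$ at $\theta+\phi(a)$ is $\omega_\sigma+\operatorname{span}\Psi$. So $\mathcal C(\sigma,\theta+\epsilon\eta)$ is spanned by the vectors whose labels satisfy $\eta\in\omega_\sigma+\operatorname{span}\Psi$. These labels form an upward closed set, and Lemma 1.1 applies. ∎

## 3 Bounding $\operatorname{Deg}(\mathcal C\otimes P)$

Write $A_y^{(N)}$ for the part of $A_y$ with degrees in $\frac1N\mathbf D$. It is an affine semigroup ring, whose homogeneous prime quotients are the rings $A^{(N)}_{y_\Phi}$. In degrees belonging to $\frac1N\mathbf D$, tensoring a $\mathbf D$-graded complex with $A_y$ or with $A_y^{(N)}$ gives the same result.

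**Proposition 3.1.** *Let $f_1,\dots,f_s\in\operatorname{Ann}P$ be homogeneous, with degrees $u_j$ and common zero set $Y$. Put $Z=\sum_j[0,1]u_j$, and let $\beta$ be as in Theorem 0.1. For every monomial complex $\mathcal C$,*
$$\operatorname{Deg}(\mathcal C\otimes P)\subset\Pi(\mathcal C,Y)+Z+\beta .$$

*Proof.* Let $\operatorname{Kos}(f)$ be the Koszul complex. The complex $\operatorname{Kos}(f)\otimes P$ has zero differential, so it has $P$ as a direct summand. Resolving $P$ gives
$$\operatorname{Deg}(\mathcal C\otimes P)\subset\operatorname{Deg}(\mathcal C\otimes\operatorname{Kos}(f))+\beta .$$
Let $\delta\in\operatorname{Deg}(\mathcal C\otimes\operatorname{Kos}(f))$. We must show that $\delta\in\Pi(\mathcal C,Y)+Z$.

By Theorem 1.2 there is a point $y$, not necessarily in $Y$, such that
$$\delta\in\operatorname{Deg}\big(\mathcal C\otimes\operatorname{Kos}(f)\otimes A_y^{(N)}\big)\quad\text{for every }N.$$
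Put $T=\{j\mid f_j(y)\ne0\}$, and let $\mathcal K_N$ be the Koszul complex over $A_y^{(N)}$ on the elements $\chi^{u_j/N}$, $j\in T$. For $j\notin T$ the image of $f_j$ is zero. For $j\in T$ it is a unit times $(\chi^{u_j/N})^N$. The exact triangles
$$\operatorname{Kos}(g)(-\deg h)\to\operatorname{Kos}(gh)\to\operatorname{Kos}(h)$$
therefore express $\operatorname{Kos}(f)\otimes A_y^{(N)}$ as an iterated extension of shifts of complexes $\mathcal K_N(-z)$ with $z\in Z$.

The homology of $\mathcal K_1$ is finitely generated and is killed by the $\chi^{u_j}$, $j\in T$. So it has a finite filtration with factors $A^{(1)}_{y_\Phi}(-b)$, where $\Phi$ contains no $u_j$ with $j\in T$. By (5), each such $y_\Phi$ lies in $Y$.

The ring isomorphism $A_y^{(1)}\to A_y^{(N)}$, $\chi^u\mapsto\chi^{u/N}$, carries $\mathcal K_1$ to $\mathcal K_N$. Hence the homology of $\mathcal K_N$ is filtered by the $A_y^{(N)}$-modules $A^{(N)}_{y_\Phi}(-b/N)$, for the same finite list of pairs $(\Phi,b)$.

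Tensoring with $\mathcal C$ preserves exact triangles. So for every $N$ there are $z\in Z$ and $b$ in this list with $\delta-z-b/N\in\Pi(\mathcal C,Y)$. Let $N\to\infty$. Since $\Pi(\mathcal C,Y)+Z$ is closed, it contains $\delta$. ∎

The next lemma is a consequence of the thick subcategory theorem of Hopkins and Neeman (see Neeman [1992]), in the graded form of Dell'Ambrogio and Stevenson [2013]. We include a direct proof.

**Lemma 3.2.** *Let $G,G'$ be bounded complexes of finitely generated graded modules, such that the support of the cohomology of $G'$ is contained in that of $G$. There is a finite set $\Gamma\subset\mathbf D$ such that*
$$\operatorname{Deg}(\mathcal C\otimes G')\subset\operatorname{Deg}(\mathcal C\otimes G)+\Gamma$$
*for every bounded complex $\mathcal C$ of flat graded modules.*

*Proof.* Call a complex good if it satisfies the conclusion in place of $G'$. Goodness is preserved by quasi-isomorphisms, twists, shifts and mapping cones. By prime filtration it suffices to treat $R=S/\mathfrak p$, for a homogeneous prime $\mathfrak p$ in the support of $G$. By Noetherian induction we may assume that $R/gR$ is good for every homogeneous $g\ne0$ in $R$.

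Resolving $R$ shows that $G_R=G\otimes^{\mathbf L}R$ is good. Resolving $G$ represents $G_R$ by a finite complex of graded free $R$-modules. It remains nonexact when all nonzero homogeneous elements of $R$ are inverted, and over the resulting ring every graded module is free. So over that ring there are a homogeneous cycle and a homogeneous functional that kills the boundaries but not this cycle. Clearing denominators gives maps of complexes
$$R(a)[-i]\to G_R\to R(b)[-i]$$
whose composite is multiplication by some $g\ne0$.

Outside the degrees in $\operatorname{Deg}(\mathcal C\otimes G_R)\cup\operatorname{Deg}(\mathcal C\otimes(R/gR)(b))$, the map induced by $g$ on the cohomology of $\mathcal C\otimes R(a)$ is both zero and bijective. Thus $R$ is good. ∎

**Theorem 3.3.** *Let $\mathcal C$ be a monomial complex, and let $G$ be a bounded complex of finitely generated graded modules whose cohomology has support $Y$. The Hausdorff distance between $\operatorname{Deg}(\mathcal C^{[\ell]}\otimes G)$ and $\ell\,\Pi(\mathcal C,Y)$ is bounded independently of $\ell\ge1$.*

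*Proof.* Lemma 3.2 lets us replace $G$ by the coordinate ring of $Y$. Propositions 2.1 and 3.1 then put the first set within bounded distance of the second.

For the converse, fix $y\in Y(k)$ and a cell $\Theta$ on which $\mathcal C(\sigma(y),\theta)$ is not exact. Finitely many such cells cover $\Pi(\mathcal C,Y)$. Choose a rational point $\theta_0\in\Theta$, write the affine span of $\Theta$ as $\theta_0+W$, and choose $\rho>0$ such that $\Theta$ contains the closed $\rho$-ball about $\theta_0$ in this span. Choose $N$ such that $\theta_0\in\frac1N\mathbf D$ and every point of $W$ is within $\rho$ of $W\cap\frac1N\mathbf D$.

Any $\theta\in\Theta$ is the sum of a point $\theta_1$ in a fixed polytope inside $\overline\Theta$ and a vector in the recession cone of $\overline\Theta$. By convexity, $\ell\Theta\supset\ell\theta-\theta_1+\Theta$. So $\ell\Theta$ contains the $\rho$-ball about $\ell\theta-\theta_1+\theta_0$ in $\ell\theta_0+W$. It therefore contains a point $\eta\in\frac1N\mathbf D$ with
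$$|\eta-\ell\theta|\le\rho+|\theta_1-\theta_0|,$$
which is bounded independently of $\ell$ and $\theta$. By the choice of $\Theta$ we have $\eta\in\operatorname{Deg}(\mathcal C^{[\ell]}\otimes A_y^{(N)})$.

By Gordan's lemma $A_y^{(N)}$ is a finite $S$-module, and it is killed by the ideal of $Y$. Choose representatives $\epsilon$ for $\frac1N\mathbf D/\mathbf D$. Then $A_y^{(N)}$ is the direct sum of finitely many $\mathbf D$-graded modules $P_\epsilon$ supported in $Y$, where $(P_\epsilon)_\delta=(A_y)_{\epsilon+\delta}$. For one of them, $\eta-\epsilon\in\operatorname{Deg}(\mathcal C^{[\ell]}\otimes P_\epsilon)$. Apply Lemma 3.2 to $P_\epsilon$, noting that its set $\Gamma$ does not depend on $\ell$. ∎

## 4 Sharp bounds for local cohomology and sheaf cohomology

Let $B=(m_1,\dots,m_r)$ be monomial. For $J\subset\{1,\dots,r\}$ let $m_J$ be the least common multiple of the $m_j$ with $j\in J$, and put $d_J=\deg m_J$. Let $m_J^\sigma$ be obtained from $m_J$ by setting $x_i=1$ for $i\in\sigma$. Given $\sigma$ and $\theta$, define one family of subsets for each monomial $\mu$:
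$$\begin{aligned}
\mathcal J_\mu&=\{J\mid m_J^\sigma=\mu,\ \ \theta+d_J\in\omega_\sigma\}\qquad(\mu\ne1),\\
\mathcal J_1&=\{J\mid m_J^\sigma=1,\ \ \theta+d_J\notin\omega_\sigma,\ \ \theta\in\omega_\sigma+\mathbf Rd_J\}.
\end{aligned}\tag{6}$$
Each family is the basis of a complex over $k$, whose differential is the simplicial coboundary with the terms outside the family omitted.

*We define $\Pi(P)$ to be the set of $\theta$ for which one of these complexes is not exact, for some $\sigma\in\operatorname{Str}(P)$.*

*Proof of Theorem 0.1.* The dual of the Taylor resolution of $S/B^{[\ell]}$ is the subcomplex $\bigoplus_J m_J^{-\ell}S$ of the Čech complex $\bigoplus_J S[m_J^{-1}]$. After tensoring with $P$, this inclusion induces $(*)$; compare Mustață [2000]. Let $\mathcal C$ be the mapping cone of the inclusion for $\ell=1$. It is a monomial complex, and
$$E_\ell(P)=\operatorname{Deg}(\mathcal C^{[\ell]}\otimes P).$$

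Tensor the inclusion for $\ell=1$ with $A_y$ and take degree $\theta$, writing $\sigma=\sigma(y)$. The source splits according to the value $\mu$ of $m_J^\sigma$. The parts with $\mu\ne1$ have bases $\mathcal J_\mu$ and map to zero. The part with $\mu=1$ injects. Its cokernel has basis $\mathcal J_1$, because $\omega_\sigma+V_F=\omega_\sigma+\mathbf Rd_J$ when the support $F$ of $m_J$ lies in $\sigma$.

Hence $\Pi(P)=\Pi(\mathcal C,\operatorname{Supp}P)$. The assertions follow from Propositions 2.1 and 3.1 and Theorem 3.3. ∎

Always $\Pi(P)\subset\Pi(S)$. For square-free $B$, divide the description of $E_\ell(S)$ given by [EMS, Theorems 0.2 and 1.1] by $\ell$ and pass to the limit. In the notation of that paper, this gives
$$\Pi(S)=\bigcup_{i}\ \bigcup_{I\in\Sigma_i}\ \bigcup_{j\in I}\big(-d_j+\operatorname{cone}\phi(C_I)\big).\tag{7}$$

Suppose $S$ and $B$ are the Cox ring and irrelevant ideal of a toric variety $X$, complete or not. By [EMS, Proposition 2.3], $\delta\notin E_\ell(P)$ exactly when all the maps
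$$\operatorname{Ext}^i_S(B^{[\ell]},P)_\delta\to H^i(X,\widetilde{P(\delta)})$$
are bijective. So Theorem 0.1 applies unchanged to sheaf cohomology.

For ordinary powers we pass to a Rees algebra, as is usual in asymptotic questions. Bagheri, Chardin and Hà [2013] use this method to describe the Betti degrees of $B^\ell$ for positive gradings, which corresponds to the case $P=k$.

*Proof of Theorem 0.2.* If $B=0$, take $\Pi(P)=\emptyset$. Otherwise choose homogeneous generators $g_1,\dots,g_r$ of $B$. Grade $\mathcal R=S[Bt,t^{-1}]$ by $\mathbf D\oplus\mathbf Z$, with $\deg t=(0,-1)$. Present it as a graded quotient of $S'=S[z_0,\dots,z_r]$, where $z_0\mapsto t^{-1}$ and $z_j\mapsto g_jt$ for $j\geq1$.

Put $\mathfrak n=(z_0,\dots,z_r)$ and $\kappa=\sum_j\deg z_j$. Let $\mathcal C'$ be the Čech complex on $z_0,\dots,z_r$, which is a monomial complex over $S'$. Let $L$ be a finite graded free resolution of $\mathcal R$ over $S'$, and set
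$$G=\operatorname{Hom}_{S'}(L,S'\otimes_SP).$$
The cohomology of $G$ has support $Y'=\operatorname{Supp}_{S'}(\mathcal R\otimes_SP)$, which depends on $P$ only through its support. We claim that for $\ell\ge1$,
$$\delta\in E_\ell(P)\iff(\delta,\ell)-\kappa\in\operatorname{Deg}(\mathcal C'\otimes G).\tag{8}$$

For a graded $S$-module $U$ put
$$W(U)=\varinjlim_m\operatorname{Hom}_S(S'/\mathfrak n^m,U)=U[z_0^{-1},\dots,z_r^{-1}].$$
The only cohomology of $\mathcal C'\otimes_SP$ is $W(P)(\kappa)$. So, up to a shift, $\mathcal C'\otimes G$ computes $\operatorname{Ext}_{S'}(\mathcal R,W(P))(\kappa)$.

The functor $W$ is exact. It preserves graded injectives, since it is graded coinduction followed by taking $\mathfrak n$-torsion. If $I^\bullet$ is a graded injective resolution of $P$, then $\operatorname{Ext}_{S'}(\mathcal R,W(P))$ is therefore the cohomology of
$$\varinjlim_m\operatorname{Hom}_S(\mathcal R/\mathfrak n^m\mathcal R,I^\bullet).$$
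For $m\ge\ell$, the coefficient of $t^\ell$ in $\mathfrak n^m\mathcal R$ is $B^{\lceil(m+\ell)/2\rceil}$. Hence the part of this complex with last degree $\ell$ is $\operatorname{Hom}_S(B^\ell,\Gamma_BI^\bullet)$, where $\Gamma_B$ denotes $B$-torsion. The terms of $\Gamma_BI^\bullet$ are graded injective, so there is an exact sequence
$$0\to\operatorname{Hom}_S(S/B^\ell,I^\bullet)\to\Gamma_BI^\bullet\to\operatorname{Hom}_S(B^\ell,\Gamma_BI^\bullet)\to0 .$$
Its first map induces $(*)$. This proves (8).

By (4), the set $\Pi(\mathcal C',Y')$ is stable under positive scaling. Define
$$\Pi(P)=\{\theta\mid(\theta,1)\in\Pi(\mathcal C',Y')\}.$$
Apply Theorem 3.3 to $\mathcal C'$ and $G$. Together with (8), it shows that every point of either set in Theorem 0.2 whose last coordinate exceeds some constant is within bounded distance of the other set.

Each remaining point is within bounded distance of such a point in its own set. For the polyhedral set this holds because a polyhedron is the sum of a polytope and a cone. For the other set, note that $\operatorname{Hom}_S(B^\ell,\Gamma_BI^\bullet)$ is quasi-isomorphic to the Čech complex on $g_1,\dots,g_r$ tensored with $\mathbf R\!\operatorname{Hom}_S(B^\ell,P)$. As $B\ne0$, the last complex has the same support as $P$. By Lemma 3.2, any two of the sets $E_\ell(P)$ are at finite Hausdorff distance. ∎

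*Proof of Corollary 0.3.* In both settings the conclusion of Theorem 0.2 holds. Let $c$ be larger than the Hausdorff distance for the norm $\max(|\delta|,|t|)$. The case $\Pi(P)=\emptyset$ is clear.

If $0\in\Pi(P)$, then for infinitely many $\ell$ the set $E_\ell(P)$ contains a degree of norm at most $c$. There are finitely many such degrees, so one of them has $\ell_P(\delta)=\infty$.

Otherwise let $\rho=\operatorname{dist}(0,\Pi(P))>0$. If $\delta\in E_\ell(P)$ and $|\delta|\le N$, then $(\delta,\ell)$ is within $c$ of some $(t\theta,t)$, so $\ell\le(N+c)/\rho+c$. Conversely, for large $N$ take $\theta\in\Pi(P)$ of norm $\rho$ and $t=(N-c)/\rho$. We obtain $\delta\in E_\ell(P)$ with $|\delta|\le N$ and $\ell\ge(N-c)/\rho-c$. ∎

The method also locates the local cohomology itself.

**Corollary 4.1.** *For any homogeneous ideal $B$, the set of $\delta$ with $H^i_B(P)_\delta\ne0$ for some $i$ is at finite Hausdorff distance from a finite union of rational polyhedral cones.*

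*Proof.* Adjoin variables to $S$ that act on $P$ as homogeneous generators of $B$. Apply Theorem 3.3 to the Čech complex on these variables. ∎

## 5 An Algorithm and Examples

In this section $B$ is monomial and $B_\ell=B^{[\ell]}$.

**Algorithm 5.1.**

**input:** A finitely generated graded module $P$ and a degree $\delta$.

**output:** An integer $\ell_0\ge\ell_P(\delta)$, or the statement that $(*)$ fails to stabilize in some degree.

1. Compute $\operatorname{Ann}P=(f_1,\dots,f_s)$ and $\beta$.
2. Compute $\operatorname{Str}(P)$. It consists of the $\sigma$ with $x_\sigma\notin\sqrt{\operatorname{Ann}P+(x_i\mid i\notin\sigma)}$.
3. Test the complexes (6) at one point of each cell, obtaining $\Pi(P)$. If $0\in\Pi(P)$, report failure to stabilize.
4. For each cell $\Theta\subset\Pi(P)$ and each $\alpha\in\beta$, solve the linear program: maximize $t\ge1$ subject to $\delta-\alpha-\sum_j s_j\deg f_j\in t\overline\Theta$ and $0\le s_j\le1$.
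5. Return the least positive integer exceeding all the maxima.

Correctness follows from Theorem 0.1(a) and Corollary 0.3. The largest output for $|\delta|\le N$ exceeds the largest $\ell_P(\delta)$ by an amount bounded independently of $N$.

**Example 5.2 (No finiteness hypothesis).** Give $k[x_1,x_2]$ the standard grading and let $B=(x_1)$. Every $H^1_B(S)_\delta$ is infinite dimensional. By (6), the set $\sigma=\emptyset$ contributes $\{-1\}$ to $\Pi(P)$, each $\sigma$ containing $1$ contributes $(-\infty,-1)$, and $\sigma=\{2\}$ contributes $[-1,\infty)$. So $(*)$ stabilizes in every degree exactly when $(0,1)\notin\operatorname{Supp}P$.

**Example 5.3 (Hirzebruch surfaces).** Let $e\ge1$. As in [EMS, Example 3.6], take
$$d_1=d_3=(0,1),\qquad d_2=(1,0),\qquad d_4=(1,e),\qquad B=(x_1,x_3)\cap(x_2,x_4).$$
Use the norm $\max(|a|,|b|)$. Formula (7) gives
$$\Pi(S)=\{a\le-1\}\cup\{b\le-1\}\cup\{b\le ea-1\}.$$
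The point of this set nearest the origin is $\theta=(1,-1)/(e+1)$. So [EMS, Proposition 4.1], applied for all $i$, gives $(e+1)N+O(1)$ for every $P\ne0$.

Suppose $(0,0,0,1)\in\operatorname{Supp}P$. For $\sigma=\{4\}$ and this $\theta$, the family $\mathcal J_{x_1}$ has exactly one member, corresponding to the generator $x_1x_4$. So $\theta\in\Pi(P)$, and the optimal constant is $e+1$.

Suppose instead that $(0,0,0,1)\notin\operatorname{Supp}P$, and let $\sigma\in\operatorname{Str}(P)$. By (5), the ray through $d_4$ is not a face of $\omega_\sigma$. So $\omega_\sigma$ is the first quadrant or one of its proper faces. Let $\theta=(a,b)$ with $a,b>-1$. Then $\theta+d_J$ is interior to the quadrant for all $J\neq\emptyset$.

If $\omega_\sigma$ is a proper face, all the families (6) are empty. If it is the quadrant, then $\mathcal J_1$ is empty and some generator $m_j$ has $m_j^\sigma=1$. Adding or deleting $j$ preserves every $\mathcal J_\mu$, so these complexes are exact. Therefore
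$$\Pi(P)\subset\{a\le-1\}\cup\{b\le-1\},$$
and the optimal constant is at most $1$.

For instance, let $P=S/(x_4-x_2g(x_1,x_3))$, where $g$ is a form of degree $e$. Theorem 0.1(a) shows that $(*)$ is bijective for all $i$ in degree $(a,b)$ once $\ell>\max(2-a,\,2e-b)$. Thus $\ell=2e+1$ works for all $a,b\ge0$. The bound of [EMS] for $i=2$ requires $\ell\ge ea-1$ in degree $(a,0)$.

## 6 A Problem on Individual Cohomology Modules

One would like to have Theorem 0.1 for each $i$ separately. This is impossible even on a product of projective spaces. We use the nef cone of an abelian surface, as Cutkosky [2000] did for asymptotic regularity.

**Proposition 6.1.** *Let $S$ and $B$ be the Cox ring and irrelevant ideal of $(\mathbf P^2)^3\times\mathbf P^1$, and let $B_\ell=B^{[\ell]}$. There is a module $P$ such that the set $E$ of pairs $(\delta,\ell)$ for which $(*)$ is not bijective for $i=3$ is not at finite Hausdorff distance from any finite union of polyhedra.*

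*Proof.* Write $S=S_1[z_0,z_1]$ and $B=B_1\cdot(z_0,z_1)$, where $S_1$ and $B_1$ belong to $(\mathbf P^2)^3$. For a smooth plane cubic $C$ with a chosen origin, let
$$A=\{(p_1,p_2,p_3)\in C^3\mid p_1+p_2+p_3=0\}.$$
Let $P$ be the multihomogeneous coordinate ring of this abelian surface, with $z_0,z_1$ acting as zero. Since $BP=0$, we have $H^3_B(P)=0$.

Write $\delta=(\alpha,h)\in\mathbf Z^3\times\mathbf Z$. Apply the Künneth formula to $B^{[\ell]}=B_1^{[\ell]}\otimes_k(z_0^\ell,z_1^\ell)$. It shows that $\operatorname{Ext}^3_S(S/B^{[\ell]},P)_\delta$ vanishes unless $h=-\ell$ or $h=-2\ell$. For $h=-\ell$ it is the sum of two copies of $\operatorname{Ext}^2_{S_1}(B_1^{[\ell]},P)_\alpha$. By (7) and Corollary 0.3, there is a constant $c$ such that the latter equals $H^2(A,\mathcal O_A(\alpha))$ whenever $\ell\ge c(|\alpha|+1)$.

The numerical class of $\mathcal O_A(\alpha)$ is $3\sum\alpha_iF_i$, where the fibres $F_i$ of the three projections satisfy $F_i^2=0$ and $F_iF_j=1$ for $i\ne j$. Effective divisors on $A$ are nef. By Serre duality, $H^2(A,\mathcal O_A(\alpha))\ne0$ therefore implies
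$$\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3\ge0,\qquad\alpha_1+\alpha_2+\alpha_3\le0 .\tag{9}$$
If both inequalities are strict, then $H^0=0$ and the Euler characteristic is positive, so $H^2\ne0$.

Consider the asymptotic cone of $E$, the set of limits of sequences $\epsilon_jv_j$ with $v_j\in E$ and $\epsilon_j\to0^+$. Near $(\alpha,h,\ell)=(0,-1,1)$ it is defined by $h=-\ell$ and (9). These inequalities describe a circular cone, so the asymptotic cone is not a finite union of polyhedra. But a set at finite Hausdorff distance from a finite union of polyhedra has the union of their recession cones as its asymptotic cone. ∎

We leave two questions open.

**Question 6.2.** Fix $i$, and divide by $\ell$ the set of degrees where $(*)$ is not bijective. Do these sets converge as $\ell\to\infty$, and which limits occur?

**Question 6.3.** For ordinary powers, Theorem 0.2 allows a bounded error in $\ell$ as well as in $\delta$. Does the statement of Theorem 0.1(b) hold for them at each individual $\ell$?

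## References

K. Altmann, J. Hausen: *Polyhedral divisors and algebraic torus actions*, Math. Ann. 334 (2006), 557–607.

A. Bagheri, M. Chardin, H. T. Hà: *The eventual shape of Betti tables of powers of ideals*, Math. Res. Lett. 20 (2013), 1033–1046.

F. Berchtold, J. Hausen: *GIT equivalence beyond the ample cone*, Michigan Math. J. 54 (2006), 483–515.

N. Botbol, M. Chardin: *Castelnuovo Mumford regularity with respect to multigraded ideals*, J. Algebra 474 (2017), 361–392.

D. Cox, J. Little, H. Schenck: *Toric Varieties*, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

S. D. Cutkosky: *Irrational asymptotic behaviour of Castelnuovo–Mumford regularity*, J. Reine Angew. Math. 522 (2000), 93–103.

I. Dell'Ambrogio, G. Stevenson: *On the derived category of a graded commutative noetherian ring*, J. Algebra 373 (2013), 356–376.

D. Eisenbud, M. Mustață, M. Stillman: *Cohomology on toric varieties and local cohomology with monomial supports*, J. Symbolic Comput. 29 (2000), 583–600. Numbering follows arXiv:math/0001159.

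W. Fulton: *Introduction to Toric Varieties*, Annals of Mathematics Studies 131, Princeton University Press, 1993.

F. Groh, M. Zach: *Computing $A$-resultants via direct images*, arXiv:2602.14657 (2026).

M. Kapranov, B. Sturmfels, A. Zelevinsky: *Quotients of toric varieties*, Math. Ann. 290 (1991), 643–655.

D. Maclagan, G. Smith: *Multigraded Castelnuovo–Mumford regularity*, J. Reine Angew. Math. 571 (2004), 179–212.

M. Mustață: *Local cohomology at monomial ideals*, J. Symbolic Comput. 29 (2000), 709–720.

A. Neeman: *The chromatic tower for $D(R)$*, Topology 31 (1992), 519–532.
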